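\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{fact}{Fact}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{observation}{Observation}[section]

\newcommand{\alg}{\mathsf{ALG}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\glpt}{\textsf{Guarded LPT}}

\title{Online Maximum Flow Time: When Can FIFO Be Beaten?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online minimization of the maximum flow time on $m$ identical machines without preemption. Bender, Chakrabarti and Muthukrishnan (SODA 1998) prove that first-in-first-out (FIFO) is $(3-\frac2m)$-competitive. Amb\"uhl and Mastrolilli (ORL 2005) prove that FIFO is best possible on two machines. Whether it is best possible on three or more machines has remained open.

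We show that it is not: for every $m\ge3$ we give a deterministic algorithm with competitive ratio $3-\frac2m-\frac1{4000m}$. The analysis builds on the leftover argument that Huang et al.\ (APPROX 2018) developed for the makespan. Our algorithm reads job sizes and postpones the choice of machine, and we prove that both features are necessary. For every $m\ge2$, the optimal ratio is exactly $3-\frac2m$ for immediate-dispatch algorithms, and also for non-clairvoyant algorithms, even with randomization and restart.
\end{abstract}

\section{Introduction}\label{sec:intro}

Jobs arrive over time at a system of $m$ identical machines. Job $j$ has a release time $r_j$ and a size $p_j$, and needs $p_j$ units of uninterrupted processing on one machine. If it is completed at time $c_j$, its \emph{flow time} is $c_j-r_j$. The goal is to minimize the maximum flow time. We write $\alg$ and $\opt$ for the online schedule and an optimal offline schedule, and also for their values. An algorithm is $c$-competitive if $\alg\le c\cdot\opt$ on every instance. For randomized algorithms we use the expectation of $\alg$ on a fixed instance.

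In the standard model, the algorithm learns $p_j$ at time $r_j$ and may keep $j$ \emph{pending} until it chooses to start it. Two restricted models are also common. An \emph{immediate-dispatch} algorithm assigns each job irrevocably to a machine upon release. A \emph{non-clairvoyant} algorithm may keep jobs pending, but learns a size only when the job completes. With \emph{restart}, a running job may be killed and later processed again from scratch.

The FIFO algorithm gives every free machine the oldest pending job. It is non-clairvoyant, and the same schedule is obtained by immediately dispatching each job to the machine with the least backlog. FIFO is $(3-\frac2m)$-competitive~\cite{BCM98,M04}, and this analysis is tight~\cite{M03}. Amb\"uhl and Mastrolilli~\cite{AM05} obtain an optimal ratio of $2-\frac1m$ with preemption, and show that without preemption FIFO is best possible for $m=2$. Recent papers still quote $3-\frac2m$ as the online guarantee~\cite{ADPZ26,LR25}. To our knowledge, no better algorithm was known for any $m$, and no lower bound above $2$ was known in any of the three models. This leaves the question: \emph{is FIFO optimal on $m\ge3$ machines?}

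We answer it in all three models. The answer is no in the standard model, and yes in both restricted ones.

\paragraph{Our Scheduling Rule.}
Let $\opt=1$. FIFO does badly only after it has fallen about $m-1$ units of work behind $\opt$. It gets that far behind when one machine runs out of work just after the other $m-1$ have started jobs of size about $1$ that $\opt$ has finished. This one machine is a whole job ahead of the others. If it keeps receiving slightly smaller jobs than they do, it becomes idle again and again.

We therefore let it take the \emph{largest} pending job, as the largest processing time first (LPT) algorithm does for the makespan~\cite{CV97}. If it runs out of work nevertheless, it sleeps briefly, so that it will have more jobs to choose from. Sleeping is borrowed from Noga and Seiden~\cite{NS01}. Jobs that have waited long are protected by a FIFO-like rule.

\paragraph{\glpt.}
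For $m\ge3$, fix
\[
\gamma=\tfrac1{1000},\qquad \alpha=30\gamma,\qquad \beta=70\gamma,\qquad w=\tfrac{\gamma}{m-1},\qquad \omega=\tfrac32w .
\]
At time $t$, let $P$ be the largest size released so far. A pending job $j$ is \emph{urgent} if $t-r_j\ge\frac12(P-p_j)+\alpha P$, \emph{old} if $t-r_j\ge\beta P$, and \emph{tiny} if $p_j\le\omega P$. A moment at which some machine is free is \emph{tight} if the remaining sizes of the running jobs sum to more than $(m-1)(1-\omega)P$. A free machine that is awake follows the first applicable rule, and waits as long as none applies.
\begin{enumerate}\setlength{\itemsep}{0pt}
\item If some job is urgent, start the pending job with the smallest $r_j-p_j/2$.
\item If some job is old, start an old job.
\item If the moment is tight and some job is tiny, start a tiny job.
\item If some job is pending, start the largest one.
\item If the moment is tight, sleep, ignoring arrivals, until the moment is no longer tight.
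\end{enumerate}

\begin{theorem}\label{thm:main}
For every $m\ge3$, \glpt{} is $(3-\frac2m-\frac1{4000m})$-competitive.
\end{theorem}

The algorithm uses neither restart nor the value of $\opt$. The next two theorems show that no improvement over FIFO is possible in the restricted models.

\begin{theorem}\label{thm:dispatch}
For every $m\ge2$, no randomized immediate-dispatch algorithm has competitive ratio below $3-\frac2m$, even if each machine may preempt and restart its own jobs.
\end{theorem}

\begin{theorem}\label{thm:blind}
For every $m\ge2$, no randomized non-clairvoyant algorithm has competitive ratio below $3-\frac2m$, even if it may restart jobs on any machine.
\end{theorem}

These two bounds are tight. Theorem~\ref{thm:main} is only a separation: its gain is small and shrinks with $m$. We do not determine the optimal ratio in the standard model, nor whether it stays bounded away from $3$.

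\paragraph{Our Techniques.}
The key idea comes from Huang, Kang, Tang, Wu and Zhang~\cite{HKTWZ18}, who use restart to beat LPT for the makespan. They study the \emph{leftover} $\Delta_t$, the amount by which the processing of $\opt$ up to time $t$ exceeds that of $\alg$. It grows only through idle and wasted time, and when nothing is pending it is carried by the jobs that are still running. They combine an efficiency argument, which is based on the leftover, with a bin-packing argument, which counts large jobs.

Their bound on the leftover is $\frac14tm$ plus the waste. For flow time we need a bound that does not grow with $t$. Any algorithm that avoids needless idling has $\Delta_t\le(m-1)\opt$, and our main lemma improves on this.

\begin{lemma}[Uniform Leftover Bound]\label{lem:leftover}
\glpt{} satisfies $\Delta_t\le(m-1-\frac\gamma4)\cdot\opt$ at all times $t$.
\end{lemma}

We prove it by examining the first failure of a suitable invariant. An efficiency argument and a bin-packing argument show that in the preceding time unit, both schedules run the same $m$ jobs of size about $1$, or have just started them. Since the early machine took the largest job available, the invariant must have failed one round earlier.

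The lower bounds use the same accounting against the algorithm. We keep $\opt$ busy, so that all idle and wasted time becomes permanent leftover. A competitive algorithm must then have a long period with almost no loss. In such a period, very small changes in job sizes let us steer the finishing times of the machines to any positions modulo~$1$ that are consistent with their sum. One position certifies a leftover of $m-1$, and a second one then forces a flow time of $3-\frac2m$. With immediate dispatch the algorithm sees each change before choosing a machine, and we steer by means of a quadratic potential.

\paragraph{Other Work.}
Wang, Ying and Zhang~\cite{WYZ23} combine the leftover argument with sleeping to obtain the ratio $1.5-\Omega(1/m^2)$ for the makespan without restart. Maximum flow time has been studied online on related machines~\cite{BC16}, on unrelated machines~\cite{ABFGK17}, and with structured machine restrictions~\cite{CDM22}. Liu and Reis~\cite{LR25} study its offline connection to discrepancy. Choosing each item as a function of the current discrepancy, as our adversary does, is a familiar device in balancing games~\cite{S77}. Agrawal, Druzgal, Prabhu and Zhao~\cite{ADPZ26} prove non-clairvoyant lower bounds for jobs that are DAGs, also by accumulating idle time. We use their repetition argument to handle randomization.

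\paragraph{Organization.}
Section~\ref{sec:prelim} sets up notation. Section~\ref{sec:leftover} proves Lemma~\ref{lem:leftover}, and Section~\ref{sec:ratio} derives Theorem~\ref{thm:main} from it. Sections~\ref{sec:dispatch} and~\ref{sec:blind} prove the two lower bounds.

\section{Preliminaries}\label{sec:prelim}

Up to Section~\ref{sec:ratio}, let $m\ge3$, let $\alg$ be the schedule of \glpt{}, and scale time so that $\opt=1$. Then $P\le1$, and $\opt$ runs each job $j$ within $[r_j,r_j+1]$. Note that $w\le\gamma/2$ and $\omega\le3\gamma/4$.

Let $s_j$ and $c_j$ be the start and completion times of $j$ in $\alg$. Releases and completions at time $t$ are registered before the decisions at time $t$. Simultaneous decisions are made one at a time, and ``started before'' refers to this order. A machine is \emph{idle} when it is waiting or asleep.

Define the \emph{key} of $j$ as $\rho_j=r_j+\frac12(1-p_j)\ge r_j$. We record two facts about the rules.

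\begin{fact}[Tight Moments]\label{fact:tight}
At a tight moment exactly $m-1$ jobs are running, each with remaining size above $(1-\frac32\gamma)P$. Two tight moments with the same running jobs are less than $\omega$ apart. A sleep begins with no job pending and lasts at most $\omega$, and the other machines stay busy during it.
\end{fact}
\begin{proof}
At most $m-1$ jobs are running. Their remaining sizes are at most $P$ each, and sum to more than $(m-1-\frac32\gamma)P$. This sum falls at rate $m-1$ while $P$ cannot fall, so tightness ends within time $\omega P$.
\end{proof}

\begin{fact}[Priorities]\label{fact:priority}
The following hold.
\begin{enumerate}\setlength{\itemsep}{0pt}
\item[(a)] If $j$ is pending but not urgent at time $u$, then $u<\rho_j+\alpha P\le\rho_j+\alpha$.
\item[(b)] Rule~1 starts a pending job of minimum key. That job is urgent, so it has waited at least $\alpha P$.
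\item[(c)] When Rule~3, 4 or~5 is applied, and during a sleep, every pending job has waited less than $\beta$.
\end{enumerate}
\end{fact}
\begin{proof}
These follow from the definitions and $P\le 1$. For a sleep, use Fact~\ref{fact:tight} and $\omega<\beta$.
\end{proof}

\begin{definition}[Lag and Leftover]
The \emph{lag} $\lambda_j(t)$ is the amount of job $j$ processed by $\opt$ up to time $t$, minus the amount processed by $\alg$. The \emph{leftover} is $\Delta_t=\sum_j\lambda_j(t)$.
\end{definition}

\begin{observation}\label{obs:lag}
The leftover is continuous, and equals the total idle time of $\alg$ up to $t$ minus that of $\opt$. A job completed by $\alg$ has lag at most $0$. The lag of a running job $j$ is at most its remaining size, and at most $t-r_j$.
\end{observation}

\section{Bounding Leftover: The Lag of Big Jobs}\label{sec:leftover}

Let $L=(m-1)(1-w)=m-1-\gamma$. We prove that $\Delta_t\le L+\omega$ for all $t$, which gives Lemma~\ref{lem:leftover}.

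A job is \emph{big} if its size exceeds $\frac12$. A \emph{checkpoint} is the instant just before an application of Rule~4 or Rule~5. There are finitely many checkpoints. At a checkpoint, let $\Psi$ be the total lag of the big jobs that $\alg$ has started. We show that
\begin{equation}\label{eq:inv}
\min\{\Delta,\Psi\}\le L\qquad\text{at every checkpoint.}
\end{equation}

\begin{claim}\label{claim:enough}
If \eqref{eq:inv} holds at all checkpoints before time $t$, then $\Delta_u\le L+\omega$ for all $u\le t$.
\end{claim}
\begin{proof}
The leftover grows only while a machine is idle, so it suffices to bound it at such times. While a machine is waiting, no job is pending and the moment is not tight. Hence $\Delta\le(m-1)(1-\omega)<L$.

At the beginning of a sleep no job is pending either. If all running jobs are big, then $\Delta\le\Psi$, and \eqref{eq:inv} gives $\Delta\le L$. Otherwise $\Delta\le m-2+\frac12<L$. By Fact~\ref{fact:tight}, the sleep adds at most $\omega$.
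\end{proof}

Suppose now that \eqref{eq:inv} fails. For the rest of the section, fix the first checkpoint at which it fails. Let $t$ be its time and let $\tau=t-1$. We have $\Delta_t>L$ and $\Psi>L$, and Claim~\ref{claim:enough} applies up to time $t$.

\subsection{Structural Properties}

Let $K$ be the set of jobs running at the checkpoint. Since $|K|\le m-1$ and $\Psi>m-1-\gamma$, we have $|K|=m-1$, and every $k\in K$ has lag above $1-\gamma$. By Observation~\ref{obs:lag},
\begin{equation}\label{eq:K}
p_k>1-\gamma,\qquad s_k>t-\gamma,\qquad r_k<\tau+\gamma,\qquad \rho_k<\tau+2\gamma\qquad(k\in K).
\end{equation}
Let $\kappa$ be the job of $K$ that is started last. From $(m-1)(1-w)<\Psi\le(m-1)(1-(t-s_\kappa))$ we get $t-s_\kappa<w$. Let $T$ be the set of jobs started after $\kappa$ and before the checkpoint. They all run on one machine within $[s_\kappa,t]$, so their total size satisfies
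\begin{equation}\label{eq:T}
p(T)\le t-s_\kappa<w .
\end{equation}
Until it starts, $\kappa$ is pending from time $\tau+\gamma$ on. By Fact~\ref{fact:priority}(a), it is urgent from time $\tau+32\gamma$ on.

\begin{claim}\label{claim:busy}
$\alg$ has no idle time in $[\tau+2\gamma,t]$. Moreover, $P\ge\frac12$ from time $\tau-3\gamma$ on.
\end{claim}
\begin{proof}
While $\kappa$ is pending, no machine waits or falls asleep, and an earlier sleep ends by time $\tau+2\gamma$. Idle time in $[s_\kappa,t]$ would imply a non-tight moment in that interval, either while the machine waits or when it wakes up. The remaining sizes of $K$ would then sum to at most $(m-1)(1-\omega)$ at time $t$, contradicting $\Psi>L$.

Suppose that all jobs released by time $\tau-3\gamma$ are smaller than $\frac12$. Then no job has lag above $\frac12$ up to time $\tau+\gamma$. Before $t$, machines wait or fall asleep only at times up to $\tau+\gamma$, and at those times $\Delta\le\frac{m-1}2$. As in Claim~\ref{claim:enough}, it follows that $\Delta_t\le\frac{m-1}2+\omega<L$, a contradiction.
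\end{proof}

Call a job \emph{fresh} if it is released at or after time $\tau-3\gamma$.

\begin{claim}[Fresh Jobs]\label{claim:fresh}
Let $f$ be a fresh job that is started before $\kappa$, and not by Rule~3. Then $p_f>1-10\gamma$, or $f$ is started by Rule~4 before time $\tau+\gamma$.
\end{claim}
\begin{proof}
We use $P\ge\frac12$. Under Rule~1, $f$ has waited at least $15\gamma$, so $\kappa$ is pending when $f$ starts. Then $\rho_f\le\rho_\kappa<\tau+2\gamma$, which gives $p_f>1-10\gamma$. Under Rule~2, $f$ has waited at least $35\gamma$, so $\kappa$ is urgent and Rule~2 cannot be applied. Under Rule~4 at a time at least $\tau+\gamma$, we have $p_f\ge p_\kappa>1-\gamma$.
\end{proof}

Call a job $h$ \emph{central} if $\tau-73\gamma<r_h<\tau+32\gamma$ and $p_h>1-150\gamma$. In $\opt$, such a job starts by $r_h+1-p_h<\tau+0.2$ and ends no earlier than $r_h+p_h>\tau+0.7$. Hence \emph{each machine of $\opt$ runs at most one central job}.

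\begin{claim}[Central Jobs]\label{claim:central}
Suppose that a fresh job $f$ is started by Rule~4. If $h$ is started after $f$ but not after $\kappa$, and $c_h>t-\gamma$, then $h$ is central.
\end{claim}
\begin{proof}
Fact~\ref{fact:priority}(c) gives $r_h>s_f-\beta\ge\tau-73\gamma$. If $s_h<\tau+32\gamma$, then $r_h<\tau+32\gamma$ and $p_h>1-33\gamma$. Otherwise $h$ is started by Rule~1. Then $r_h\le\rho_h\le\rho_\kappa<\tau+2\gamma$, and $1-p_h=2(\rho_h-r_h)<150\gamma$.
\end{proof}

\subsection{Finding a Fresh Job: Efficiency Argument}

The jobs of $K$ occupy only $m-1$ machines of $\opt$. The leftover bound leaves so little slack that $\alg$ must also have done the recent work of the remaining machine.

\begin{lemma}\label{lem:f}
Some fresh job $f\notin K$ is started before $\kappa$, and not by Rule~3.
\end{lemma}
\begin{proof}
Consider the fresh jobs started before $\kappa$ by Rule~3. They start at tight moments in $[\tau-3\gamma,\tau+32\gamma)$. By Fact~\ref{fact:tight} and $P\ge\frac12$, the same $m-1$ jobs are running at all these moments, which are therefore less than $\omega$ apart. So these tiny jobs run on one machine and have total size at most $2\omega$. Let $E$ consist of them and of $T$. By \eqref{eq:T}, $p(E)<w+2\omega$, and no job of $E$ is big.

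Suppose that the lemma is false. Then every job outside $K\cup E$ that $\alg$ has started by the checkpoint is completed by $\opt$ before $t-3\gamma$, and has lag $0$ at time $t$. Let $X$ be the processing that $\opt$ does by time $t$ on $E$ and on the jobs that $\alg$ has not started. Let $I$ be the idle time of $\opt$ in $[t-3\gamma,t]$. Then
\[
\Delta_t=\Psi+X-p(E)\qquad\text{and}\qquad\Delta_t=\Delta_{t-3\gamma}-I,
\]
where the second equality uses Claim~\ref{claim:busy}. By Claim~\ref{claim:enough},
\[
X+I=\Delta_{t-3\gamma}-\Psi+p(E)<w+3\omega<3\gamma .
\]
However, at each time in $[t-3\gamma,t]$ some machine of $\opt$ runs no job of $K$, and so contributes to $X$ or to $I$. Thus $X+I\ge3\gamma$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:g}
Some fresh job $g\notin K$ with $p_g>1-10\gamma$ is started by Rule~4 before time $\tau+10\gamma$, and $c_g\le t$.
\end{corollary}
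\begin{proof}
Take $f$ from Lemma~\ref{lem:f}. If $p_f>1-10\gamma$, let $g=f$. Otherwise, by Claim~\ref{claim:fresh}, $f$ is started by Rule~4 before $\tau+\gamma$, and $c_f<t-\gamma$. By Claim~\ref{claim:busy}, the machine of $f$ runs a later job $h$ with $s_h\le t-\gamma<c_h$. By \eqref{eq:K} we have $h\notin K$, so $c_h\le t$. By Claim~\ref{claim:central}, $h$ is central, so $s_h<\tau+150\gamma$. Therefore $p_f\le s_h-s_f<153\gamma<p_h$.

Since $f$ was the largest pending job, $h$ is released after $s_f$ and is fresh. By Claim~\ref{claim:fresh}, either $p_h>1-10\gamma$ or $s_h<\tau+\gamma$, and the latter also implies $p_h>1-2\gamma$. Let $g=h$.

In both cases $c_g\le t$, so $s_g<\tau+10\gamma$. Thus $g$ has waited less than $13\gamma<\alpha P$, and it is not tiny. Only Rule~4 can have started it.
\end{proof}

\subsection{The Last Round: Bin-Packing Argument}

Fix such a job $g$, and let $t'=s_g$ and $N=K\cup\{g\}$.

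\begin{lemma}\label{lem:round}
Each machine of $\opt$ runs exactly one job of $N$. When $\alg$ starts $g$, its other machines are running big jobs. It has no idle time in $[t',t]$, and the jobs that it starts from $g$ up to the checkpoint are exactly $N\cup T$. Finally, $p(T)\le t-c_g$.
\end{lemma}
\begin{proof}
Job $g$ is central, and so are the jobs of $K$ by Claim~\ref{claim:central}. As $|N|=m$, each machine of $\opt$ runs one of them, and there is no other central job. By Claim~\ref{claim:central}, every job that is started after $g$ but not after $\kappa$, and ends after $t-\gamma$, therefore belongs to $K$.

Every machine of $\alg$ has a job $h$ with $s_h\le t-\gamma<c_h$, and $h\notin K$ by \eqref{eq:K}. So $h$ is $g$ or is started before $g$. Hence the same $m$ jobs run throughout $[t',t-\gamma]$, and they are big. The jobs started afterwards, up to $\kappa$, belong to $K$. Claim~\ref{claim:busy} excludes idle time after $t-\gamma$.

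Once $\kappa$ has started, a further job can start only after $g$ has ended. Thus $T$ runs on one machine within $[c_g,t]$.
\end{proof}

\subsection{Comparing Two Checkpoints}

The instant before $g$ starts is an earlier checkpoint. Let $B$ be the set of big jobs started before $g$, and let $\Psi'$ be their total lag at time $t'$. Lemma~\ref{lem:round} gives $\Delta_{t'}\ge\Delta_t>L$. Since \eqref{eq:inv} holds at the earlier checkpoint,
\begin{equation}\label{eq:prev}
\Psi'\le L<\Psi .
\end{equation}

Call a machine of $\opt$ \emph{ahead} if it starts its job of $N$ before time $t'$. The next lemma is where choosing the largest job pays off.

\begin{lemma}\label{lem:step}
We have $\Psi\le\Psi'+p(T)$. If some machine is ahead, then $\Psi\le\Psi'$.
\end{lemma}
\begin{proof}
For machine $i$ of $\opt$, let $b_i$ be its processing of $B$ during $[t',t]$ plus its processing of $N$ during $[0,t]$. By Lemma~\ref{lem:round}, $\alg$ spends $m(t-t')-p(T)$ on $B\cup N$ during $[t',t]$. Hence
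\[
\Psi-\Psi'=p(T)+\sum_{i=1}^m\bigl(b_i-(t-t')\bigr).
\]
If $i$ is not ahead, all processing counted in $b_i$ lies in $[t',t]$, so $b_i\le t-t'$.

Suppose that $i$ is ahead, with job $j\in N$. Then $j$ was pending when Rule~4 chose $g$, so $p_j\le p_g$. Machine $i$ runs $j$ throughout $[t',\tau+0.7]$. A big job following $j$ would end after $\tau+1.2>t'+1$, so it cannot belong to $B$. Therefore $b_i\le p_g=c_g-t'\le t-t'-p(T)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:leftover}]
By \eqref{eq:prev} and Lemma~\ref{lem:step}, no machine is ahead. Together with \eqref{eq:T} and $m\ge3$, they also give
\[
\Psi'>L-w\ge(m-1)(1-\omega).
\]
So the moment before $g$ starts is tight. As Rule~3 was not applied, each job pending at that moment has size above $\omega P\ge\omega p_g>w$, and is not in $T$. By Fact~\ref{fact:priority}(c), it is no longer pending at the checkpoint at time $t$. By Lemma~\ref{lem:round}, it belongs to $N$.

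No machine is ahead, so all these pending jobs have lag $0$ at time $t'$. All running jobs are big. Thus $\Delta_{t'}\le\Psi'\le L$, contradicting $\Delta_{t'}>L$.

Hence \eqref{eq:inv} always holds, and Claim~\ref{claim:enough} gives $\Delta_u\le L+\omega\le m-1-\frac\gamma4$ for all $u$.
\end{proof}

\section{Breaking $3-\frac2m$ on Identical Machines}\label{sec:ratio}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a job $j$. Its flow time is $(s_j-\rho_j)+\frac12(1+p_j)$, so we may assume $s_j>\rho_j$.

\medskip\noindent\textbf{Case 1: at some time $u\ge\rho_j$ while $j$ is pending, Rule~3 or~4 is applied or a machine is asleep.}
Let $U$ be the set of jobs with key at most $\rho_j$ that are not yet started at that moment. It contains $j$. Each $i\in U$ is released by time $u$, so $r_i>u-\beta$ by Fact~\ref{fact:priority}(c). Then $1-p_i=2(\rho_i-r_i)<2\beta$, and $\opt$ must be running $i$ at time $u+\frac12$. Hence $|U|\le m$.

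From time $u+\alpha$ until it starts, $j$ is urgent and no machine is asleep, so every free machine starts a job of $U$. Each machine is free at some time in $[u+\alpha,u+\alpha+1]$. Thus $s_j\le u+\alpha+1$, and the flow time of $j$ is at most $\beta+\alpha+2=2.1$. This is below the claimed ratio for $m\ge3$.

\medskip\noindent\textbf{Case 2: there is no such time.}
Then all machines are busy during $[\rho_j,s_j]$. We check that they run only jobs released by time $\rho_j$. A job $i$ started by Rule~1 while $j$ is pending has $r_i\le\rho_i\le\rho_j$. If it is started by Rule~2 at time $u$, then $r_i\le u-\beta P<\rho_j$ by Fact~\ref{fact:priority}(a).

$\opt$ completes all jobs released by $\rho_j$ by time $\rho_j+1$. So at time $\rho_j$ it has at most $m$ units of released work remaining, and $\alg$ has at most $m+\Delta_{\rho_j}$. By Lemma~\ref{lem:leftover},
\[
m(s_j-\rho_j)+p_j\le2m-1-\tfrac\gamma4 .
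\]
The flow time of $j$ is therefore at most
\[
\frac{2m-1-\gamma/4-p_j}{m}+\frac{1+p_j}{2}\le3-\frac2m-\frac{\gamma}{4m},
\]
because the left side increases with $p_j$ and $p_j\le1$.
\end{proof}

\section{Hardness for Immediate Dispatch}\label{sec:dispatch}

From now on let $m\ge2$, and fix $\delta\le\frac1{10m}$ such that $1/\delta$ is a positive integer. Both lower bounds use \emph{rounds} of $m$ jobs with sizes in $[1-\delta,1+\delta]$. Let $V_k$ be the total size of the first $k$ rounds, divided by $m$. We begin with two tools that the proofs share.

\begin{fact}[Balanced Assignment]\label{fact:balance}
One can give each machine one job of each round so that, for every $k$, its load from the first $k$ rounds is within $2\delta$ of $V_k$.
\end{fact}
\begin{proof}
In each round, give larger jobs to machines with smaller loads. If two loads differ by at most $2\delta$, then their new difference is a difference of two numbers in $[0,2\delta]$.
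\end{proof}

\begin{lemma}[Repetition, as in \cite{ADPZ26}]\label{lem:repeat}
Consider either restricted model, and let $F\le3$. Let $\mathcal I$ be a finite set of instances with $\opt\le1+12\delta$ such that every deterministic algorithm has $\alg\ge F$ on one of them. Then no randomized algorithm has ratio below $F/(1+12\delta)$.
\end{lemma}
\begin{proof}
Concatenate $M$ independent uniform samples from $\mathcal I$, leaving four time units without releases between samples. The optimum remains at most $1+12\delta$. Fix the random bits of the algorithm. When a sample begins, either a flow time of $F$ has been reached, or all earlier jobs are complete. In the second case the algorithm continues as a deterministic algorithm, and it reaches flow time $F$ on this sample with probability at least $1/|\mathcal I|$.

Hence $\mathbb E[\alg]\ge F\cdot(1-(1-1/|\mathcal I|)^M)$. By averaging, this holds for some fixed concatenation. Now let $M\to\infty$.
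\end{proof}

\subsection{The Leftover of a Machine}

Fix a deterministic immediate-dispatch algorithm. The $i$-th job of round $k$ is released at time $V_{k-1}+i\delta/m$. Release times are distinct, so the adversary may choose each size after seeing all earlier assignments.

Use the assignment of Fact~\ref{fact:balance} and run every machine without a break from time $3\delta$. Its job of round $k$ starts no earlier than $V_{k-1}+\delta$ and ends by $V_k+5\delta$. Thus $\opt\le1+6\delta$, whatever sizes are chosen.

Let $z_i(k)$ be the load that $\alg$ assigns to machine $i$ in the first $k$ rounds, minus $V_k$. Then $z(0)=0$ and $\sum_iz_i(k)=0$. Define the leftover of machine $i$ and the total leftover by
\[
q_i(k)=z_i(k)-\min_{0\le l\le k}z_i(l)\ge0,\qquad \Delta(k)=\sum_iq_i(k).
\]
For $k\le k'$ we have
\begin{equation}\label{eq:q}
q(k')=q(k)+z(k')-z(k)+I,\qquad\text{where }I\ge0\text{ and }\textstyle\sum_iI_i=\Delta(k')-\Delta(k).
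\end{equation}
In particular, $\Delta(k)$ is non-decreasing.

\begin{claim}\label{claim:q}
We have $\alg\ge q_i(k)+1-2\delta$ for all $i$ and all $k\ge1$.
\end{claim}
\begin{proof}
This is clear if $q_i(k)=0$. Otherwise let $l<k$ attain the minimum. In rounds $l+1,\dots,k$, machine $i$ receives load $V_k-V_l+q_i(k)$, all released within $[V_l,V_{k-1}+\delta]$. One of these jobs ends at or after $V_k+q_i(k)\ge V_{k-1}+1-\delta+q_i(k)$.
\end{proof}

The adversary \emph{wins}, and stops, if some $q_i(k)$ exceeds $2$. Until then $z_i(k)\le2$ for all $i$. As the coordinates sum to zero, $z(k)$ is bounded in terms of $m$ alone.

\subsection{Steering the Loads}

\begin{lemma}[Steering]\label{lem:steer}
Suppose that the adversary has not won after round $k$. Let $y\in[-4,4]^m$ have coordinate sum $0$. Within a number of rounds bounded in terms of $m$ and $\delta$, the adversary can either win or reach a round $k'$ such that every coordinate of $z(k')-z(k)-y$ is within $\delta$ of an integer.
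\end{lemma}
\begin{proof}
Let $\eta>0$ be sufficiently small in terms of $m$ and $\delta$. Constants in $O(\cdot)$ depend only on $m$. We maintain two vectors $D$ and $f$ with coordinate sum $0$, starting from $D=0$ and $f=-y$. The next job always has size $1+\eta d$, where $d=\langle f,D\rangle$. If the algorithm sends it to machine $i$, we set $v=e_i-\frac1m\mathbf 1$ and update
\[
D'=D+v,\qquad f'=f+\eta d\,v .
\]
At the end of a round $k'$, the vector $D$ is integral and $D+f=z(k')-z(k)-y$. So it suffices to reach the end of a round with $\|f\|_\infty\le\delta$. Assume that the adversary does not win, and consider the first $\lfloor\eta^{-3/2}\rfloor$ jobs.

We show by induction that $\|f\|_2^2\le\|y\|_2^2+1$ throughout. While this holds, $D=O(1)$ at the ends of rounds, and hence also within rounds. So $d=O(1)$, and the next size lies in $[1-\delta,1+\delta]$. Since $\langle f,v\rangle=f_i$,
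\[
\|f'\|_2^2=\|f\|_2^2+2\eta df_i+O(\eta^2),\qquad \langle f',D'\rangle=d+f_i+O(\eta).
\]
Hence the potential $\Phi=\|f\|_2^2-\eta\langle f,D\rangle^2$ satisfies
\begin{equation}\label{eq:phi}
\Phi'=\Phi-\eta f_i^2+O(\eta^2),
\end{equation}
whichever machine $i$ is chosen. Summing over the jobs so far gives $\|f'\|_2^2=\Phi'+O(\eta)\le\|y\|_2^2+O(\eta^{1/2})$, which completes the induction.

As $\Phi\ge-O(\eta)$, equation \eqref{eq:phi} also shows that the terms $f_i^2$ sum to $O(1/\eta)$ over all the jobs. Coordinate $D_i$ falls by $1/m$ whenever machine $i$ is passed over, and $D=O(1)$. So there is a multiple $b=O(1)$ of $m$ such that each machine receives one of any $b$ consecutive jobs.

Cut the jobs into $\Omega(\eta^{-3/2})$ blocks of length $b$. In some block, the terms $f_i^2$ sum to $O(\eta^{1/2})$. Every machine is chosen in this block, and $f$ moves by $O(\eta)$ within it. At the end of the block we therefore have $\|f\|_\infty=O(\eta^{1/4})\le\delta$.
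\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dispatch}]
A \emph{step of sign} $\sigma\in\{+1,-1\}$, begun after round $k$, applies Lemma~\ref{lem:steer} with
\[
\theta=\frac{\Delta(k)+\sigma}{m},\qquad y=\theta\mathbf 1-q(k)-\sigma e_1 .
\]
This vector has sum $0$, and it lies in $[-4,4]^m$ because $q(k)\in[0,2]^m$. A \emph{phase} is a step of sign $+1$ followed by a step of sign $-1$. The adversary plays $2m/\delta+1$ phases. If it wins, then $\alg\ge3-2\delta$ by Claim~\ref{claim:q}. Otherwise $\Delta\le2m$ throughout, so $\Delta$ grows by less than $\delta$ in some phase.

Consider a step of this phase, ending with round $k'$. By \eqref{eq:q}, there are integers $a_i$ with $|q_i(k')-\theta-a_i|\le2\delta$. Also, $\sum_iq_i(k')$ is within $\delta$ of $\Delta(k)=m\theta-\sigma$. Since $(2m+1)\delta<1$, we get $\sum_ia_i=-\sigma$.

In the first step some $a_i\le-1$. As $q_i(k')\ge0$, we have $\theta\ge1-2\delta$. Thus the leftover is at least $m-1-2m\delta$.

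In the second step we therefore have $\theta\ge1-\frac2m-2\delta$, and some $a_i\ge1$. Thus $q_i(k')\ge2-\frac2m-4\delta$, and Claim~\ref{claim:q} gives $\alg\ge3-\frac2m-6\delta$.

The instance is determined by a bounded number of choices among $m$ machines, so only finitely many instances can arise. Apply Lemma~\ref{lem:repeat} and let $\delta\to0$.
\end{proof}

\section{Hardness for Non-Clairvoyant Algorithms with Restart}\label{sec:blind}

Here the algorithm may move jobs between machines, but the adversary can choose a size after seeing where the job runs. This makes steering more direct.

\paragraph{The Instance.}
Fix a deterministic algorithm. Let $H=3m(1/\delta+1)+10$ and $R=2H(3m/\delta+1)$. For $k=1,\dots,R$, round $k$ is released at time $k-1$. The adversary \emph{fixes} the size of a job when some run of it first reaches length $1-\delta$. The size is $1$ plus a \emph{deviation} in $\{-\delta,0,\delta\}$. In the order of fixing, the nonzero deviations will alternate in sign. If some job is unfinished three time units after its release, the adversary \emph{stops} and gives size $1$ to all unfixed jobs.

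\begin{claim}\label{claim:blindopt}
We have $|V_k-k|\le4\delta$ for all $k$, and $\opt\le1+12\delta$.
\end{claim}
\begin{proof}
All nonzero deviations in the first $k$ rounds are fixed by time $k+2$. The deviations fixed by then have a sum in $[-\delta,\delta]$, and at most $3m$ nonzero ones belong to later rounds. So $m|V_k-k|\le(3m+1)\delta$. Run the assignment of Fact~\ref{fact:balance} without a break from time $6\delta$. Then round $k$ is processed within $[k-1,k+12\delta]$.
\end{proof}

Divide $[0,R]$ into \emph{phases} of length $2H$. Each phase consists of two \emph{steps} of length $H$, the first of sign $\sigma=+1$ and the second of sign $\sigma=-1$. At time $u$, let $x_i(u)$ be the time of the latest completion on machine $i$ (or $0$ if there is none), and let $n(u)$ be the number of completed jobs. The role of the leftover is played by
\[
\Delta(u)=\sum_ix_i(u)-n(u).
\]

Let $u$ be the time three units into a step, and let $\theta=(\Delta(u)+\sigma)/m$. The numbers $\theta-x_i(u)$ have an integer sum. So there are $y_i\in[-1,1]$ with sum $0$ and $y_i\equiv\theta-x_i(u)\pmod1$. Round the numbers $y_i/\delta$ up or down to integers $d_i$ with sum $0$.

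The adversary writes a list that contains, for each machine $i$, exactly $|d_i|$ entries requesting a deviation of $\operatorname{sign}(d_i)\,\delta$ on machine $i$. The two signs occur equally often, so the list can be ordered to continue the alternation. Whenever a job is fixed on the machine named by the first entry, it receives that deviation and the entry is deleted. All other jobs receive size $1$. The list is discarded at the end of the step.

\begin{proof}[Proof of Theorem~\ref{thm:blind}]
If the adversary stops, then $\alg>3$. So assume that all flow times are at most $3$. Call machine time \emph{lost} if it is idle or belongs to a run that is killed. The first $R-2$ rounds are complete by time $R$, so by Claim~\ref{claim:blindopt} at most $3m$ units are lost in $[0,R]$. Hence less than $\delta$ is lost in some phase. Consider a step of this phase, with $u$ and $\theta$ as above.

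Every job that is unfinished at time $u$ is released after the step begins. If a run of such a job reaches length $1-\delta$ during the step, the run is not killed, as too much time would be lost. Moreover, consecutive completions on a machine are at most $1+2\delta$ apart. So each entry is served within three time units of reaching the front of the list. The list has at most $m(1/\delta+1)$ entries. Thus all jobs that receive its deviations are complete six units before the step ends.

Choose a time $u'$ between five and four units before the end of the step such that $u'=\theta+a+\frac12$ for an integer $a$. A completion on machine $i$ advances $x_i$ by $1$, plus the deviation of the job, plus the time lost on $i$ since its previous completion. Between $u$ and $u'$, the deviations on machine $i$ sum to $d_i\delta$. Therefore
\[
\Delta(u)\le\Delta(u')\le\Delta(u)+\delta,
\]
and $x_i(u')$ is within $2\delta$ of $\theta$ modulo $1$. As $u'-1-2\delta\le x_i(u')\le u'$, we get
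\[
|x_i(u')-\theta-a|\le2\delta\qquad\text{for all }i.
\]
So the integer $n(u')=\sum_ix_i(u')-\Delta(u')$ is within $(2m+1)\delta<1$ of $ma+\sigma$, and equals $ma+\sigma$.

In the first step, the next job completed on each machine begins its final run by time $\theta+a+3\delta$. At least $(ma+1)+m$ jobs are released by that time, which requires $\theta+a+3\delta\ge a+1$. Hence $\Delta(u)\ge m-1-3m\delta$. From $u'$ until the second list is written, only jobs of size $1$ are completed, so $\Delta$ does not decrease.

In the second step we therefore have $\theta\ge1-\frac2m-3\delta$ and $n(u')=ma-1$. One of the $ma$ jobs released by time $a-1$ is unfinished at time $u'$. It ends no earlier than $\min_ix_i(u')+1-\delta\ge\theta+a+1-3\delta$. Its flow time is at least
\[
\theta+2-3\delta\ge3-\tfrac2m-6\delta .
\]

There are finitely many possible instances, since each has $mR$ jobs with three possible sizes. Claim~\ref{claim:blindopt} and Lemma~\ref{lem:repeat}, with $\delta\to0$, complete the proof.
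\end{proof}

\end{document}
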